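\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hk}{\mathcal{H}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem*{maintheo}{Main Theorem}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{A short proof of the reducibility criterion for the Cohen--Wales representation of type $D_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We give a short proof, without a computer, of Levaillant's reducibility criterion for the Cohen--Wales representation of the Artin group of type $D_n$, with parameters $t$ and $r$. The representation is reducible exactly when $t$ is an eigenvalue of the suitably normalized Garside element, acting on a Hecke algebra module with a basis indexed by the roots. These eigenvalues are read off from two Gram matrices of the root system. The argument is the same in types $A$, $D$ and $E$, and of the original restrictions on $r$ it needs only $r^2\neq1$.

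\section{Introduction}

\subsection{Definitions and history}

The Artin group of a simply laced Dynkin diagram has one generator $g_k$ for each node $k$. If $k$ and $l$ are adjacent, written $k\sim l$, then $g_kg_lg_k=g_lg_kg_l$. Otherwise $g_k$ and $g_l$ commute. In type $A$ this is the braid group, which Bigelow \cite{Big} and Krammer \cite{Kr} proved to be linear by means of a two-parameter representation going back to Lawrence \cite{Law}. Cohen and Wales \cite{CW}, and independently Digne \cite{Di}, extended the representation to types $D$ and $E$. It is irreducible for generic parameters \cite{CGW}.

The complex parameters at which it is reducible were found by Levaillant and Wales in type $A$ (\cite{LW}; see also \cite{RS}), and by Levaillant in types $D_n$ \cite{L1} and $E_6$ \cite{L3}. The proof in \cite{L1} is the only one we know of for $D_n$. It rebuilds the representation from tangles, lists the small irreducible modules of the Hecke algebra and tests several of them one at a time. It ends with an induction on $n$ whose first four cases are done by computer. The closest other work is that of Marin \cite{Ma}, who computed the discriminant of an invariant form on an infinitesimal version of the representation.

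Our proof works directly with the matrices of \cite{CW}. It needs no tangles, no irreducible Hecke algebra modules and no induction on $n$.

\subsection{Notations and main results}

\begin{maintheo}
Let $n\geq4$, and let $t$ and $r$ be non-zero complex numbers with $r^2\neq1$. The Cohen--Wales representation of type $D_n$ with parameters $t$ and $r$ is reducible if and only if
$$t\in\{r^{4n-4},\ r^{2n-4},\ -r^{2n-2},\ 1,\ r^4,\ -1\}.$$
\end{maintheo}

This is the Main Theorem of \cite{L1}, where it is assumed that $r^{2k}\neq1$ for $1\le k\le n$ and $r^{2k}\neq-1$ for $1\le k\le n-1$. We follow the convention of that paper, whose $r$ is the inverse of the $r$ of \cite{CW} (see \cite[end of \S3]{L1} and \cite[\S1]{L2}). So we put
$$v=r^{-1},\qquad q=v^2\neq1,$$
and $v$ is the parameter called $r$ in \cite{CW}.

Let $\Phi$ be an irreducible simply laced root system of rank at least $2$, with $(\be,\be)=2$ for all roots. We write $\Phi^+$ for the positive roots, $\al_k$ for the simple roots, $s_\al$ and $s_k=s_{\al_k}$ for the reflections, $W$ for the Weyl group and $h$ for the Coxeter number. In type $D_n$ we have $h=2n-2$. Exactly $2h-3$ positive roots are not orthogonal to a given root. The highest root $\theta$ has height $h-1$ and is the only dominant root \cite[VI, \S1]{Bou}. Hence every $\be\in\Phi^+$ is the end of a \emph{chain}
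\begin{equation}\label{chain}
\theta=\be_0,\ \be_1,\ \dots,\ \be_p=\be,\qquad \be_j=s_{i_j}\be_{j-1}=\be_{j-1}-\al_{i_j}.
\end{equation}

Let $\A$ be the Artin group. For $w\in W$, let $g_w\in\A$ be the lift of a reduced word for $w$. The Garside element is $\Delta=g_{w_0}$, where $w_0$ is the longest element of $W$. Put $\be^*=-w_0\be$ and $\al_{k^*}=\al_k^*$. Then $\theta^*=\theta$, the map $k\mapsto k^*$ is an automorphism of the diagram of order at most $2$, and $\Delta g_k\Delta^{-1}=g_{k^*}$ \cite{BS}. The Hecke algebra $\Hk$ is the quotient of $\C\A$ by the ideal generated by the elements
$$e_k=(g_k-1)(g_k+q).$$

The Cohen--Wales representation \cite[Theorem 1.2]{CW} acts on a complex vector space $V$ with basis $(x_\be)_{\be\in\Phi^+}$ by
\begin{equation}\label{cw}
g_kx_\be=t\,T_{k,\be}\,x_{\al_k}+
\begin{cases}
0&\text{if }\be=\al_k,\\
v\,x_{\be-\al_k}&\text{if }(\al_k,\be)=1,\\
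x_\be&\text{if }(\al_k,\be)=0,\\
(1-q)\,x_\be+v\,x_{\be+\al_k}&\text{if }(\al_k,\be)=-1.
\end{cases}
\end{equation}
The polynomials $T_{k,\be}\in\Z[v]$ are defined as the unique solution of the equations in Table 1 of \cite{CW} (Propositions 3.2 and 3.5 there). Besides the fact that \eqref{cw} is a representation, we use only
\begin{equation}\label{T}
T_{k,\al_l}=\delta_{kl}\,v^4,\qquad T_{k,\al_k+\al_l}=v^5-v^3\ \ (k\sim l),\qquad T_{k^*,\be^*}=T_{k,\be}.
\end{equation}
The first two formulas are in the table. The third follows from uniqueness, since the table is invariant under automorphisms of the diagram.

In \S2 we construct an $\Hk$-module $M$ and an endomorphism $Z$ of $M$. They depend on $r$ but not on $t$. The Main Theorem comes from the following two results.

\begin{theo}\label{crit}
The representation $V$ is reducible if and only if $t$ is an eigenvalue of $Z$ on $M$.
\end{theo}

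\begin{theo}\label{spec}
The matrices $G^+=\big((\be,\ga)^2\big)$ and $G^-=\big((\be,\ga)\big)$, indexed by $\be,\ga\in\Phi^+$, have integer eigenvalues. The characteristic polynomial of $Z$ on $M$ is
$$\prod_\mu(X-r^\mu)\ \prod_\nu(X+r^\nu),$$
where $\mu$ and $\nu$ run over the eigenvalues of $G^+$ and $G^-$ respectively, with multiplicities.
\end{theo}

Several ingredients are not new, although we reprove them. That proper invariant subspaces are Hecke algebra modules is \cite[Proposition 1]{L1}. The action of $\Delta$ on $V$ goes back to \cite{Kr,CW}, and the stabilizer of the highest root is central to \cite{CGW}. The determinant argument in \S\ref{eig} is Springer's (see \cite[Theorem 9.2.2]{GP}). The first order expansion of $\Delta^2$ used there is familiar from the monodromy construction of representations, and Marin's form \cite{Ma} has matrix $(m+3)I-G^+$, where $m$ is his parameter. Finally, comparing the actions of a central element on a module and on a submodule is a standard source of necessary conditions for reducibility. What we add is that, with the module $M$, the condition is also sufficient (Lemma \ref{key}).

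Section 2 constructs $M$ and $Z$. Section 3 proves Theorems \ref{crit} and \ref{spec} and the Main Theorem. Section 4 records the outcome in types $A$ and $E$.

\section{Construction}

\subsection{A Hecke algebra module indexed by the roots}\label{mod}

Let $J=\{j:(\al_j,\theta)=0\}$, so that the parabolic subgroup $W_J$ is the stabilizer of $\theta$. Let
$$M=\C\otimes_{\Hk_J}\Hk$$
be the right $\Hk$-module induced from the character $g_j\mapsto1$ $(j\in J)$ of the parabolic subalgebra $\Hk_J$.

For $\be\in\Phi$, the elements of $W$ sending $\be$ to $\theta$ form a coset $W_Jw_\be$, where we take $w_\be$ to be the shortest one. The vectors $m_\be=v^{-\ell(w_\be)}\otimes g_{w_\be}$ form a basis of $M$, and $m_\theta=1\otimes1$ generates $M$. By Deodhar's lemma \cite[Lemma 2.1.2]{GP}, $w_\be s_k$ equals $s_jw_\be$ for some $j\in J$ if $(\al_k,\be)=0$, and equals $w_{s_k\be}$ otherwise. Since $(\al_k,\be)=(w_\be\al_k,\theta)$, in the second case the length goes up if $(\al_k,\be)>0$ and down if $(\al_k,\be)<0$. Therefore
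\begin{equation}\label{M}
m_\be\, g_k=
\begin{cases}
v\,m_{s_k\be}&\text{if }(\al_k,\be)>0,\\
m_\be&\text{if }(\al_k,\be)=0,\\
(1-q)\,m_\be+v\,m_{s_k\be}&\text{if }(\al_k,\be)<0.
\end{cases}
\end{equation}

We shall compare $M$ with the dual space $V^*$, a right $\A$-module. Let $(y_\be)$ be the basis dual to $(x_\be)$. Transposing \eqref{cw} gives:
\begin{itemize}
\item[(a)] for $\be\neq\al_k$, the vector $y_\be g_k$ is given by \eqref{M} with $y$ in place of $m$;
\item[(b)] the coefficient of $y_{\al_k}$ in $y_{\al_k}g_k$ is $tv^4$.
\end{itemize}
By (a) and \eqref{chain}, $y_\theta$ generates $V^*$.

\subsection{Construction of the operator $Z$}

On each of $V$, $V^*$ and $M$, let $\pi$ be the involution that permutes the basis according to $\be\mapsto\be^*$. By \eqref{cw}, \eqref{T} and \eqref{M} we have $\pi g_k\pi=g_{k^*}$. So on each of the three spaces the operator
$$Z=r^{2h}\Delta\pi$$
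commutes with $\A$. In particular $\pi$ commutes with $\Delta$, and
\begin{equation}\label{Z}
Z^2=r^{4h}\Delta^2,\qquad y_\theta Z=r^{2h}y_\theta\Delta,\qquad m_\theta Z=r^{2h}m_\theta\Delta .
\end{equation}

\section{Reducibility}

\subsection{Action on a proper invariant subspace}

\begin{prop}\label{hecke}
Each $e_k$ annihilates every proper invariant subspace of $V$, but not $V$ itself. The operator $Z$ is a scalar on $V$.
\end{prop}

\begin{proof}
By \eqref{cw}, $g_k$ acts on $V/\C x_{\al_k}$ with diagonal blocks $(1)$ and $\left(\begin{smallmatrix}1-q&v\\v&0\end{smallmatrix}\right)$. These are annihilated by $(X-1)(X+q)$, so $e_kV\subseteq\C x_{\al_k}$. For $l\sim k$, formulas \eqref{cw} and \eqref{T} give
$$e_kx_{\al_l}=tq^2(q-1)\,x_{\al_k},\qquad g_kg_lx_{\al_k}=q\,x_{\al_l}.$$
The first equality shows that $e_kV=\C x_{\al_k}$. By the second, an invariant subspace containing $x_{\al_k}$ contains $x_{\al_l}$ for every node $l$. It then contains every $x_\be$, by the last line of \eqref{cw} and induction on the height. Thus $x_{\al_k}$ generates $V$, and an invariant subspace not annihilated by $e_k$ is all of $V$.

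Since $Z$ commutes with $e_k$, it preserves the line $\C x_{\al_k}$. This line generates $V$, so $Z$ is a scalar.
\end{proof}

\subsection{Proof of Theorem \ref{crit}}

Let $\varphi:V^*\to M$ be the linear map with $\varphi(y_\be)=m_\be$ for $\be\in\Phi^+$.

\begin{lem}\label{key}
The operator $Z$ is multiplication by $t$ on $V$ and on $V^*$. For all $y\in V^*$ and all $k$,
$$\varphi(y)g_k-\varphi(yg_k)\in M(Z-t).$$
\end{lem}

\begin{proof}
By (a), the difference is zero when $y=y_\be$ with $\be\neq\al_k$. To treat $y_{\al_k}$, take a chain \eqref{chain} ending at $\al_k$. It has $p=h-2$ steps. Put
$$a=g_{i_1}\cdots g_{i_p},\qquad b=g_{i_p}\cdots g_{i_1}.$$
The letters of the word $s_{i_1}\cdots s_{i_p}s_ks_{i_p}\cdots s_{i_1}$, applied one after another, move $\theta$ to $\al_k$, then to $-\al_k$, then to $-\theta$, and each letter lowers the height. By \S\ref{mod}, this word is a reduced word for $w_{-\theta}$. Since $w_0\in W_Jw_{-\theta}$, we get
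$$\Delta=g_u\,a\,g_k\,b\qquad\text{with }u\in W_J.$$
Let the letter $z$ stand for either $y$ or $m$. By \eqref{M} and (a), $z_\theta g_u=z_\theta$ and $z_\theta a=v^{h-2}z_{\al_k}$. So \eqref{Z} gives $z_\theta Z=v^{-h-2}z_{\al_k}g_kb$, that is,
\begin{equation}\label{main}
z_{\al_k}g_k=v^{h+2}\,z_\theta\,b^{-1}Z .
\end{equation}

Now we compute $z_\theta b^{-1}=z_\theta g_{i_1}^{-1}\cdots g_{i_p}^{-1}$ letter by letter. For a positive root $\be\neq\al_i$, the span of $z_\be$ and $z_{s_i\be}$ is stable under $g_i$, which acts on it by the same matrix in $V^*$ and in $M$. The same is then true of $g_i^{-1}$. In particular $g_i^{-1}$ lowers the height of such a root by at most one, and
$$z_\be g_i^{-1}=v^{-1}z_{\be-\al_i}+(1-q^{-1})z_\be\qquad\text{if }(\al_i,\be)=1.$$
As $\theta$ has height $p+1$, the $p$ letters are only ever applied to roots of height at least $2$. Hence
$$\varphi(y_\theta b^{-1})=m_\theta b^{-1}.$$
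Moreover, height $1$ is reached only by going down at every step, so the coefficient of $y_{\al_k}$ in $y_\theta b^{-1}$ is $v^{-p}=v^{2-h}$.

Let $c$ be the scalar by which $Z$ acts on $V$, and so on $V^*$. By (b), comparing the coefficients of $y_{\al_k}$ in \eqref{main} gives $tv^4=cv^4$. Thus $c=t$. Using \eqref{main} in $M$ and in $V^*$, we obtain
\[
m_{\al_k}g_k-\varphi(y_{\al_k}g_k)=v^{h+2}\,m_\theta b^{-1}(Z-t).\qedhere
\]
\end{proof}

\subsubsection{Proof of the necessary condition}

Let $U$ be a non-zero proper invariant subspace of $V$. By Proposition \ref{hecke}, the quotient $U^*$ of $V^*$ is a right $\Hk$-module. The image $\bar y$ of $y_\theta$ generates $U^*$, so it is non-zero. It is fixed by $g_j$ for $j\in J$, so there is a homomorphism of $\Hk$-modules $\psi:M\to U^*$ with $\psi(m_\theta)=\bar y$. By \eqref{Z} and Lemma \ref{key},
$$\psi(m_\theta Z)=r^{2h}\,\bar y\Delta=t\,\bar y .$$
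Since $m_\theta$ generates $M$ and $Z$ commutes with $\Hk$, the non-zero map $\psi$ vanishes on $M(Z-t)$. So $Z-t$ is not invertible on $M$.

\subsubsection{Proof of the sufficient condition}

Suppose that $t$ is an eigenvalue of $Z$ on $M$. Then $Q=M/M(Z-t)$ is a non-zero $\Hk$-module. By Lemma \ref{key}, $\varphi$ induces a homomorphism of $\A$-modules $V^*\to Q$. It is surjective, because $m_\theta$ generates $M$. It is not injective, because $e_k$ annihilates $Q$ but not $V^*$. Its kernel is thus a non-zero proper invariant subspace of $V^*$, and $V$ is reducible. \qed

\subsection{Proof of Theorem \ref{spec}}\label{eig}

The matrices of the $g_k$ and of $Z$ on $M$ have entries in $\Z[r^{\pm1}]$, and the relations among them hold identically in $r$. So it is enough to prove the formula for $r=\exp(\ep)$, in the ring $R=\C[[\ep]]$.

\medskip\noindent\textbf{Step 1. The eigenvalues are monomials.}
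Work over an algebraic closure of the fraction field of $R$. Let $\lambda$ be an eigenvalue of $Z$, with eigenspace $L$ of dimension $d$. Each $g_k$ preserves $L$ and has its eigenvalues in $\{1,-q\}$, so $\det(\Delta|_L)$ is a power of $-q$. By \eqref{Z}, $\lambda^{2d}=r^{4hd}\det(\Delta|_L)^2$ is an integral power of $r$. Hence $\lambda=\zeta\exp(\mu\ep)$, where $\zeta$ is a root of unity and $\mu\in\Q$. In particular $\lambda\in R$.

\medskip\noindent\textbf{Step 2. Expansion to first order.}
Modulo $\ep$, $g_k$ permutes the $m_\be$ as $s_k$ permutes the roots, so $Z$ becomes the involution $\iota:m_\be\mapsto m_{-\be}$. Also
$$g_k^2=1+(q-1)(1-g_k)\equiv1-2\ep(1-s_k)\pmod{\ep^2}.$$
If $s_{k_1}\cdots s_{k_N}$ is a reduced word for $w_0$, then so is its reverse. Thus $\Delta^2=g_{k_1}\cdots g_{k_N}g_{k_N}\cdots g_{k_1}$. Expanding the squares from the middle outwards gives
$$\Delta^2\equiv1-2\ep\sum_{j=1}^N(1-s_{k_1}\cdots s_{k_j}\cdots s_{k_1})\pmod{\ep^2},$$
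and every reflection occurs exactly once in the sum. So
$$Z^2\equiv1+2\ep S\pmod{\ep^2},\qquad\text{where }S=2h-\sum_{\al\in\Phi^+}(1-s_\al).$$

The entries and the eigenvalues of $Z$ lie in the principal ideal domain $R$. Hence $Z$ is conjugate over $R$ to a triangular matrix, with diagonal entries $\zeta_i\exp(\mu_i\ep)$. Reducing $Z$ and $(Z^2-1)/2\ep$ modulo $\ep$, we see that the commuting operators $\iota$ and $S$ are simultaneously triangular, with diagonal entries $\zeta_i=\pm1$ and $\mu_i$. Therefore the $\mu_i$ with $\zeta_i=1$ are the eigenvalues of $S$ on $\ker(\iota-1)$, and the other $\mu_i$ are the eigenvalues of $S$ on $\ker(\iota+1)$.

\medskip\noindent\textbf{Step 3. The matrix of $S$.}
A root $\be$ is moved by $2h-3$ reflections. Its images under them are $-\be$ and the roots $\ga$ with $(\be,\ga)=1$, each obtained once (the latter from $s_{\be-\ga}$). So
$$m_\be S=3m_\be+m_{-\be}+\sum_{(\be,\ga)=1}m_\ga .$$
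The vectors $m^\pm_\be=m_\be\pm m_{-\be}$ therefore satisfy
$$m^\pm_\be S=(3\pm1)\,m^\pm_\be+\sum_{(\be,\ga)=1}m^\pm_\ga .$$
Since $m^\pm_{-\ga}=\pm m^\pm_\ga$, the matrix of $S$ in the basis $(m^\pm_\be)_{\be\in\Phi^+}$ of $\ker(\iota\mp1)$ is $G^\pm$. Finally, the $\mu_i$ are rational eigenvalues of integer matrices, so they are integers. \qed

\subsection{Proof of the Main Theorem}

It remains to find the eigenvalues of $G^\pm$ in type $D_n$. The $n(n-1)$ positive roots are the column vectors $f_j\pm f_i$ with $i<j$, where $(f_i)$ is the standard basis of $\mathbb R^n$. The Gram matrix of a family $(u_\be)$ in a Euclidean space has the same non-zero eigenvalues, with the same multiplicities, as the operator $x\mapsto\sum_\be(u_\be,x)u_\be$.

The matrix $G^-$ is the Gram matrix of the positive roots. The corresponding operator is $\sum_\be\be\be^{\top}=(2n-2)I$. So $G^-$ has the eigenvalue $2n-2$ with multiplicity $n$, and $0$ with multiplicity $n(n-2)$.

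The matrix $G^+$ is the Gram matrix of the $\be\be^\top$ in the space of symmetric matrices, with the trace form. The corresponding operator is $Y\mapsto\sum_\be(\be^\top Y\be)\,\be\be^\top$. In terms of the matrix units $E_{ij}$, the two roots $f_j\pm f_i$ together contribute
$$2(Y_{ii}+Y_{jj})(E_{ii}+E_{jj})+4Y_{ij}(E_{ij}+E_{ji}).$$
So the operator multiplies the off-diagonal entries by $4$, and replaces $Y_{ii}$ by $(2n-4)Y_{ii}+2\tr Y$. Its eigenvalues are $4$, $2n-4$ and $4n-4$, with multiplicities $n(n-1)/2$, $n-1$ and $1$. The other $n(n-3)/2$ eigenvalues of $G^+$ are zero.

By Theorem \ref{spec}, the characteristic polynomial of $Z$ on $M$ is
\begin{multline*}
(X-r^{4n-4})\,(X-r^{2n-4})^{n-1}\,(X-r^4)^{n(n-1)/2}\,(X-1)^{n(n-3)/2}\\
\times(X+r^{2n-2})^{n}\,(X+1)^{n(n-2)}.
\end{multline*}
All six exponents are positive for $n\geq4$, so the Main Theorem follows from Theorem \ref{crit}. \qed

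\medskip
For $n=7$ the exponents are $1,6,21,14,7,35$. They agree with those of the determinant obtained by computer in \cite[\S3.6.1]{L1}, where $l=r^3/t$.

\section{The other simply laced types}

In every type $\sum_{\be\in\Phi^+}\be\be^\top=hI$, so the eigenvalues of $G^-$ are $h$ and $0$. The matrix $G^+-4I$ is the adjacency matrix of the graph that joins non-commuting reflections. In type $A_{n-1}$ with $n\geq4$ this is the triangular graph, with eigenvalues $2n-4$, $n-4$ and $-2$. In type $E$, the eigenvalues of $G^+$ are the numbers $m+3$, where $m$ runs over the roots of the discriminants tabulated in \cite[\S3.2]{Ma}. By Theorems \ref{crit} and \ref{spec}, for $r^2\neq1$ the representation is reducible exactly at the following values of $t$.
$$\begin{array}{c|l}
A_{n-1}\ (n\geq4)&r^{2n},\ r^n,\ r^2,\ -r^n,\ -1\\
E_6&r^{24},\ r^6,\ 1,\ -r^{12},\ -1\\
E_7&r^{36},\ r^8,\ 1,\ -r^{18},\ -1\\
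E_8&r^{60},\ r^{12},\ 1,\ -r^{30},\ -1
\end{array}$$
Types $A$ and $E_6$ were treated in \cite{LW} and \cite{L3}. We know of no earlier reference for the last two lines.

\end{document}
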